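\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Coder}{\operatorname{Coder}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cois}{\mathbf{Cois}}
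\newcommand{\Act}{\mathbf{Act}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Multiplicative higher derived brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a differential graded Poisson algebra with bracket of degree $-n$, and let $L$ be a dg ideal closed under the bracket. By results of Voronov and Bandiera, higher derived brackets make a shift of $M/L$ into an $L_\infty$ model for the homotopy fiber of $L\to M$. We prove that these brackets and the product of $M/L$ always belong to a single homotopy Poisson structure. If $M/L$ is smooth, the brackets can be chosen to satisfy the Leibniz rule strictly; for singular quotients this can be impossible. If $M/L$ is free we give closed formulas, whose linear case is Bandiera's formula with Bernoulli numbers. Finally, we show that the construction is invertible: it is an equivalence between the $\infty$-category of coisotropic ideals and that of derived coisotropic structures.
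\end{abstract}

\maketitle

\section{Introduction}

Let $(M,D)$ be a dg $\PP_{n+1}$-algebra, that is, a commutative differential graded algebra (dga) with a compatible Poisson bracket of degree $-n$. Let $L\subset M$ be a dg ideal which is \emph{coisotropic}, meaning $[L,L]\subset L$, and let $P:M\to A=M/L$ be the projection. The quotient $A$ is a commutative dga. On the other hand, $i:L[n]\to M[n]$ is an inclusion of dg Lie algebras (dglas), and its homotopy fiber has a model on $A[n-1]$ given by higher derived brackets. In this paper we determine how the two structures fit together.

The brackets were introduced by Voronov \cite{V1,V2} when $L$ has an abelian complement. Bandiera \cite{Ban} extended them to the case where the complement, identified with $A$, is any Lie subalgebra. His brackets are the Taylor coefficients of coderivations $\Phi(m)$, $m\in M$, and $\Phi(D)$ of the symmetric coalgebra $S(A[n])$. Write $X\ev{a}=\sum_k\frac1{k!}X_k(a,\ldots,a)$ for the generating series of a coderivation, and $x=[\cdot,a]$. Then his formulas read
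\begin{equation}\label{eq:ban}
\Phi(m)\ev{a}=\frac{x}{e^x-1}\,Pe^xm,\qquad
\Phi(D)\ev{a}=\frac{x}{e^x-1}\,P\,\frac{e^x-1}{x}\,Da.
\end{equation}
The main results of \cite{Ban} are that $\Phi(D)$ is an $L_\infty$ structure modelling the homotopy fiber of $i$, and that
\begin{equation}\label{eq:three}
\begin{gathered}
{}[\Phi(m_1),\Phi(m_2)]=\Phi([m_1,m_2]),\qquad [\Phi(D),\Phi(m)]=\Phi(Dm),\\
[\Phi(D_1),\Phi(D_2)]=\Phi([D_1,D_2])
\end{gathered}
\end{equation}
for all elements of $M$ and all derivations preserving $L$. The complementary subalgebra can be dispensed with: see the sketch in \cite[Section 5]{Ban}, Bordemann's construction \cite{Bor}, and also \cite[Section 6.2]{BMNS}.

We call \emph{system of higher derived brackets} any morphism of graded Lie algebras $\Phi:M[n]\to\Coder(S(A[n]))$ with $\Phi(m)_0=Pm$. Such a system exists and is unique up to gauge. It extends uniquely to derivations so that $\Phi(D)_0=0$ and \eqref{eq:three} holds, and $\Phi(D)$ always models the homotopy fiber (Section \ref{sec:systems} and Example \ref{ex:linear}). None of this involves the product of $M$. Our first result upgrades the $L_\infty$ algebra to a homotopy Poisson algebra, with no hypothesis of splitting, smoothness or finiteness.

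\begin{theorem}\label{th:main}
Let $L$ be a coisotropic dg ideal of a dg $\PP_{n+1}$-algebra $(M,D)$, and let $\Phi$ be any system of higher derived brackets. Then $A=M/L$ has a homotopy $\PP_n$-algebra structure whose $C_\infty$ part is the quotient dga structure and whose $L_\infty$ part is exactly $\Phi(D)$.
\end{theorem}

Thus the higher derived brackets satisfy the Leibniz rule up to coherent homotopies. These homotopies cannot be removed in general: in Example \ref{ex:cone}, $\Phi(D)_2$ fails to be a biderivation for \emph{every} system $\Phi$. They can be removed if $A$ is smooth in the sense of Definition \ref{def:smooth}, for instance if $\Omega^1_A$ is projective. Let $\Pol(A)$ be the Poisson algebra of formal series of multiderivations of $A$. We call a system \emph{multiplicative} if it is a morphism of Poisson algebras $M\to\Pol(A)$.

\begin{theorem}\label{th:smooth}
Let $L$ be a coisotropic ideal of a graded $\PP_{n+1}$-algebra $M$. If $A=M/L$ is smooth, there is a multiplicative system $\Phi$ of higher derived brackets, and any two differ by a unique multiplicative gauge transformation. The identities \eqref{eq:three} hold, and for every Poisson derivation $D$ preserving $L$ all the brackets $\Phi(D)_k$ are multiderivations.
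\end{theorem}

No smoothness is required of $M$. The system \eqref{eq:ban} need not be multiplicative, even if the complement is a Poisson subalgebra (Example \ref{ex:constant}). It turns out that the Bernoulli operator $x/(e^x-1)$ should be replaced by an automorphism of algebras.

\begin{theorem}\label{th:formula}
In the setting of Theorem \ref{th:smooth}, suppose that $U\subset M$ is a graded subspace such that $P$ induces an isomorphism of algebras $S(U)\cong A$. For a generic element $a$ of $U$, put $x=[\cdot,a]$ and let $\Theta_a$ be the algebra automorphism of $A$ defined by
\[ \Theta_a(Pu)=P\,\frac{e^x-1}{x}\,u,\qquad u\in U. \]
Then there is a unique multiplicative system such that, for all $m\in M$ and all Poisson derivations $D$ preserving $L$,
\begin{equation}\label{eq:formula}
\Phi(m)\ev{a}=\Theta_a^{-1}Pe^xm,\qquad
\Phi(D)\ev{a}=\Theta_a^{-1}P\,\frac{e^x-1}{x}\,Da.
\end{equation}
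\end{theorem}

Generic elements are explained in Section \ref{sec:review}. If $u_\alpha$ is a homogeneous basis of $U$ and $\partial_\alpha=\partial/\partial u_\alpha$, the lowest terms are $\Phi(D)_1(a)=PDa$ and
\begin{align*}
\Phi(m)_1(a)&=P[m,a]-\frac12\sum_\alpha P[u_\alpha,a]\,\partial_\alpha(Pm),\\
\Phi(D)_2(a,a)&=P[Da,a]-\sum_\alpha P[u_\alpha,a]\,\partial_\alpha(PDa).
\end{align*}
Bandiera's setting is the case of a linear Poisson bracket with $U$ a Lie subalgebra, and there \eqref{eq:formula} reduces to \eqref{eq:ban} (Example \ref{ex:linear}).

Our last result says that the construction is canonical and loses no information. In derived Poisson geometry, a coisotropic structure is an action of a dg $\PP_{n+1}$-algebra $M$ on a dg $\PP_n$-algebra $B$. These actions are the algebras over the colored operad $\PP_{[n+1,n]}$ of Safronov and Melani \cite{Saf,MS1}. Their definition, recalled in Section \ref{sec:equiv}, agrees with that of \cite{CPTVV} by \cite{Saf2}. Each action has an underlying morphism of dgas $M\to B$.

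\begin{theorem}\label{th:equiv}
For every $n\in\mathbb{Z}$, higher derived brackets give an equivalence between the $\infty$-categories obtained by inverting quasi-isomorphisms in
\begin{enumerate}
\item the category of dg $\PP_{n+1}$-algebras $M$ with a coisotropic dg ideal $L$, and
\item the category of $\PP_{[n+1,n]}$-algebras $(M,B)$.
\end{enumerate}
Up to natural weak equivalence it preserves the $\PP_{n+1}$-algebra $M$ and identifies $M\to M/L$ with $M\to B$. The structure constructed in Theorem \ref{th:main} is weakly equivalent to the $\PP_n$-algebra $B$.
\end{theorem}

Several special cases are known. Cattaneo and Felder \cite{CF} observed that Voronov's brackets are multiderivations if the complement is both abelian and closed under the product; the dependence on an abelian complement was studied in \cite{CS}. For $L=0$ and $M$ the functions on a Poisson manifold, a multiplicative system is a formal symplectic realization, cf.\ \cite{Karab}. In that case the first formula in \eqref{eq:formula} is Karasev's \cite{Kar}, see Cabrera and Dherin \cite{CD}, and the idea of inverting an averaged Hamiltonian flow comes from there. Concerning Theorem \ref{th:equiv}, Safronov \cite{Saf} noted that the kernel of $M\to B$ is coisotropic. Melani and Safronov made the homotopy fiber of $M\to B$ into a non-unital $\PP_{n+1}$-algebra \cite{MS1}. They also proved that for a smooth subscheme of a smooth scheme, and $n=0$, derived coisotropic structures reduce to the classical notion \cite{MS2}. We have not found the passage from arbitrary coisotropic ideals to coisotropic structures, or the equivalence, in the literature.

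Section \ref{sec:review} collects background, and Section \ref{sec:systems} proves two rigidity lemmas for systems of brackets. Theorems \ref{th:main}--\ref{th:formula} are proved in Section \ref{sec:mult} and Theorem \ref{th:equiv} in Section \ref{sec:equiv}. Section \ref{sec:examples} contains the examples.

\subsection{Notations and conventions}
The ground field $\K$ has characteristic zero, gradings are by $\mathbb{Z}$ and differentials have degree one. Commutative algebras are unital, and the zero algebra is allowed. The integer $n$ is fixed. We write $|a|$ for the degree of $a$ and $\|a\|=|a|-n$. Unless otherwise stated, Lie brackets have degree $-n$, so that their signs are governed by $\|\cdot\|$, and \emph{Poisson algebra} means graded $\PP_{n+1}$-algebra. Thus $[a,b]=-(-1)^{\|a\|\|b\|}[b,a]$ and
\begin{align}
[[a,b],c]&=[a,[b,c]]+(-1)^{\|b\|\|c\|}[[a,c],b],\label{eq:jacobi}\\
[ab,c]&=a[b,c]+(-1)^{|b|\,\|c\|}[a,c]\,b.\label{eq:leibniz}
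\end{align}
A \emph{Lie pair} $(M,L)$ is a graded Lie algebra with a graded Lie subalgebra. It is a \emph{coisotropic pair} if moreover $M$ is a Poisson algebra and $L$ is an ideal for the product. We always put $A=M/L$. We denote by $\Der(M,L)$ the derivations of the bracket which preserve $L$. A \emph{Poisson derivation} is a derivation of both operations.

\section{Review of polyvector fields and homotopy Poisson algebras}\label{sec:review}

For a graded space $A$, define $C(A)=\prod_{k\geq0}C_k(A)$ by
\[ C_k(A)[n]=\Hom(A[n]^{\odot k},A[n]),\qquad\text{so that}\qquad C(A)[n]=\Coder(S(A[n])). \]
We call $k$ the \emph{weight} and write $X_k$ for the components of $X\in C(A)$. The bracket is $[X,Y]=X\bullet Y-(-1)^{\|X\|\|Y\|}Y\bullet X$, where
\begin{equation}\label{eq:NR}
(X\bullet Y)_k(a_1,\ldots,a_k)=\sum_{j=0}^k\sum_{\sigma}\varepsilon(\sigma)\,X_{k-j+1}\big(Y_j(a_{\sigma(1)},\ldots,a_{\sigma(j)}),\ldots,a_{\sigma(k)}\big).
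\end{equation}
Here $\sigma$ runs over the $(j,k-j)$-unshuffles and $\varepsilon(\sigma)$ is the Koszul sign. The bracket lowers the total weight by one, and $[X,a]=X(a,\ldots)$ for $a\in A=C_0(A)$. In particular, an element of positive weight is determined by its brackets with $A$. An $L_\infty$ structure on $A[n-1]$ is an element $Q\in C_{\geq1}(A)$ with $\|Q\|=1$ and $[Q,Q]=0$.

Let $A$ be a graded commutative algebra. Then $\Pol_k(A)\subset C_k(A)$ denotes the \emph{multiderivations}, i.e.\ the maps which are derivations in the last argument, with $\Pol_0(A)=A$. The Lie subalgebra $\Pol(A)=\prod_k\Pol_k(A)$ is a Poisson algebra under the shuffle product (see e.g.\ \cite[Section 1]{Saf}). This product extends that of $A$ and is additive in the weight; its signs are fixed by \eqref{eq:leibniz}. If $A=S(U)$ is free, every graded symmetric multilinear map from $U[n]$ to $A[n]$ extends uniquely to a multiderivation.

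A \emph{gauge transformation} is an automorphism $\exp(\ad Z)$ of $C(A)$ with $Z\in C_{\geq2}(A)$ and $\|Z\|=0$. It is conjugation by the coalgebra automorphism $e^Z$, whose linear part is the identity. It is \emph{multiplicative} if $Z\in\Pol(A)$, and then it restricts to a Poisson automorphism of $\Pol(A)$. Both kinds form pronilpotent groups.

Given a linear map $g:A'\to A$ of degree zero, $X'\in C(A')$ and $X\in C(A)$, put
\[ \Delta_k(X',X)=g\circ X'_k-X_k\circ g^{\odot k}. \]
We say that $X'$ and $X$ are \emph{$g$-related} if all the $\Delta_k$ vanish. This relation is preserved by brackets and, when $g$ is a morphism of algebras, by products of multiderivations. More precisely, if $k\geq1$ and $\Delta_j(X',X)=\Delta_j(Y',Y)=0$ for $j<k$, then \eqref{eq:NR} gives
\begin{multline}\label{eq:Delta}
\Delta_{k-1}([X',Y'],[X,Y])\\=\Delta_k(X',X)(Y'_0,\ldots)-(-1)^{\|X\|\|Y\|}\Delta_k(Y',Y)(X'_0,\ldots).
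\end{multline}

A \emph{generic element} of a graded space $U$ is an element $a\in\mm_R\otimes U$ with $\|a\|=0$, where $R=\K\oplus\mm_R$ ranges over the finite dimensional graded commutative algebras with $\mm_R$ nilpotent. In formulas involving $a$, scalars are tacitly extended to $R$. Taking $a=\sum_j\epsilon_ju_j$ with $\epsilon_j^2=0$, we see that the series $X\ev{a}$ determines the values of all the $X_k$ on $U$. When $U\subset M$ and $X\in C(A)$, we write $X\ev{a}$ for $X\ev{Pa}$.

\begin{definition}\label{def:smooth}
A graded commutative algebra $A$ is \emph{smooth} if there are homogeneous elements $u_\alpha\in A$ and derivations $\partial_\alpha$ of degree $-|u_\alpha|$ such that each $b\in A$ is killed by almost all the $\partial_\alpha$, and every derivation $\xi:A\to A$ satisfies
\begin{equation}\label{eq:dual}
\xi(b)=\sum_\alpha\xi(u_\alpha)\,\partial_\alpha b.
\end{equation}
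\end{definition}

This holds if $\Omega^1_A$ is projective, as one sees by splitting a surjection $\bigoplus A\,du_\alpha\to\Omega^1_A$ from a free module. In particular it holds for free algebras on any number of generators. The same argument with the usual one-forms applies to $\Gamma(\bigwedge E)$, for $E$ a vector bundle on a differentiable manifold.

Let $p_\alpha\in\Pol_1(A)$ correspond to $\partial_\alpha$, so that $|p_\alpha|=-\|u_\alpha\|$. Take $Y_\alpha\in\Pol_{k-1}(A)$ with $|Y_\alpha|-|u_\alpha|$ independent of $\alpha$. The sum $\sum Y_\alpha p_\alpha$ is finite on any given arguments, so it defines an element of $\Pol_k(A)$. By \eqref{eq:leibniz}, for $b\in A$,
\begin{equation}\label{eq:contract}
\Big[\sum_\alpha Y_\alpha p_\alpha,\,b\Big]=\sum_\alpha Y_\alpha\,\partial_\alpha b+\sum_\alpha(-1)^{\|u_\alpha\|\|b\|}[Y_\alpha,b]\,p_\alpha.
\end{equation}

\begin{lemma}\label{lem:euler}
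If $A$ is smooth, then \eqref{eq:dual} holds for every derivation $\xi:A\to\Pol_k(A)$, and $\sum_\alpha[X,u_\alpha]\,p_\alpha=kX$ for every $X\in\Pol_k(A)$.
\end{lemma}

\begin{proof}
The maps $\Pol_k(A)\to A$, $Y\mapsto[a_1,[\cdots[a_k,Y]\cdots]]$, are right $A$-linear and jointly injective. Composing $\xi$ with them gives the first claim. Let $\mathcal{E}X=\sum[X,u_\alpha]p_\alpha$. By \eqref{eq:contract}, \eqref{eq:jacobi} and the first claim for $\xi=[X,\cdot]$, we have $[\mathcal{E}X,b]=[X,b]+\mathcal{E}[X,b]$. The second claim follows by induction on $k$.
\end{proof}

We end with some standard facts on homotopy algebras \cite[Chapter 10 and Section 13.3]{LV}. The operad of non-unital $\PP_n$-algebras is Koszul. Let $\sK(A)$ be the cofree conilpotent coalgebra on $A$ over its Koszul dual cooperad. A \emph{homotopy $\PP_n$-algebra} structure is a square-zero coderivation of $\sK(A)$ of degree one, and an $\infty$-morphism is a morphism of the resulting dg coalgebras. The commutative and Lie suboperads give subcoalgebras $\sK_{\rm Com}(A)$ and $\sK_{\rm Lie}(A)$, whose intersection is $A$. Structures and $\infty$-morphisms restrict to them, and the restrictions are the \emph{$C_\infty$ part} and the \emph{$L_\infty$ part}. Every linear map $\sK(A)\to A$ of degree zero which is the identity on $A$ is the corestriction of a coalgebra automorphism. By the homotopy transfer theorem, if $j:A\to A'$ is the inclusion of a deformation retract of complexes, any structure on $A'$ induces one on $A$, together with an $\infty$-morphism $A\to A'$ with linear part $j$.

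A \emph{$\hP_n$-algebra} is a graded commutative algebra $A$ with an $L_\infty$ structure $Q\in\Pol_{\geq1}(A)$. It is a homotopy $\PP_n$-algebra whose only nonzero operations are the product and the $Q_k$: for these operations the structure equations reduce to associativity, the Leibniz rules and $[Q,Q]=0$, cf.\ \cite{Mel}. It is a dg $\PP_n$-algebra if $Q_k=0$ for $k\geq3$.

\section{Systems of higher derived brackets}\label{sec:systems}

For Lie pairs the results of this section are essentially known. The arguments are modelled on the realization theorem for transitive Lie algebras of Guillemin--Sternberg and Blattner \cite{GS,Bla}. What we shall need are their multiplicative and relative forms.

\begin{definition}
A \emph{system} (of higher derived brackets) for a Lie pair $(M,L)$ is a morphism of graded Lie algebras $\Phi:M\to C(A)$ with $\Phi(m)_0=Pm$. A system for a coisotropic pair is \emph{multiplicative} if it is a morphism of Poisson algebras $M\to\Pol(A)$.
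\end{definition}

\begin{lemma}\label{lem:der}
Let $\Phi$ be a system and $D\in\Der(M,L)$. There is a unique $\Phi(D)\in C_{\geq1}(A)$ such that $[\Phi(D),\Phi(m)]=\Phi(Dm)$ for all $m\in M$. The identities \eqref{eq:three} hold. If $\Phi$ is multiplicative and $D$ is a Poisson derivation, then $\Phi(D)\in\Pol(A)$.
\end{lemma}

\begin{proof}
If $X\in C_{\geq1}(A)$ commutes with $\Phi(M)$, its lowest component commutes with $A$, so $X=0$. This proves uniqueness. It also proves the last identity in \eqref{eq:three}, since its two sides have the same bracket with every $\Phi(m)$.

For existence, take $X\in C_{\geq1}(A)$ with $\|X\|=|D|$ and put $r(m)=\Phi(Dm)-[X,\Phi(m)]$. Then
\begin{equation}\label{eq:r}
r([m,m'])=[r(m),\Phi(m')]-(-1)^{\|m\|\|m'\|}[r(m'),\Phi(m)].
\end{equation}
Suppose that $r$ has values in $C_{\geq k}(A)$. We claim that $r(m)_k=[Y,Pm]$ for some $Y\in C_{k+1}(A)$. For $k=0$ this holds because $r(m)_0=PDm-X_1(Pm)$ vanishes on $L$. For $k\geq1$, the weight $k-1$ part of \eqref{eq:r} is
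\[ r(m)_k(Pm',\ldots)=(-1)^{\|m\|\|m'\|}\,r(m')_k(Pm,\ldots). \]
So $r(m)_k(a_1,\ldots,a_k)$ depends on $m$ only through $Pm$, and it is symmetric in $Pm,a_1,\ldots,a_k$. This proves the claim. After replacing $X$ by $X+Y$, the map $r$ has values in $C_{\geq k+1}(A)$. Starting from $X=0$, the process converges to $\Phi(D)$.

In the multiplicative case, assume inductively that $X\in\Pol(A)$. For $k=0$, the map $Y$ is the derivation of $A$ induced by $D$. For $k\geq1$ it is a derivation in its last argument, because $r(m)_k\in\Pol_k(A)$.
\end{proof}

By uniqueness, $(\gamma\Phi)(D)=\gamma(\Phi(D))$ for every gauge transformation $\gamma$. For the same reason, our $\Phi(D)$ agrees with that of \cite{V2,Ban} for the systems considered there.

\begin{lemma}\label{lem:compare}
Let $f:(M',L')\to(M,L)$ be a morphism of Lie pairs such that the induced map $g:A'\to A$ is surjective, and let $\Phi'$, $\Phi$ be systems for the two pairs.
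\begin{enumerate}
\item There is a gauge transformation $\gamma$ such that $\gamma\Phi'(m)$ and $\Phi(fm)$ are $g$-related for all $m\in M'$. If $f=\id$, it is unique.
\item Suppose that $f$ is a morphism of coisotropic pairs, that $\Phi'$ and $\Phi$ are multiplicative, and that either $f=\id$ or $A'$ is a free graded commutative algebra. Then $\gamma$ can be chosen multiplicative.
\item If $D'\in\Der(M',L')$ and $D\in\Der(M,L)$ satisfy $fD'=Df$, and $\gamma$ is as in (1), then $\gamma\Phi'(D')$ and $\Phi(D)$ are $g$-related.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_k(m)=\Delta_k(\Phi'(m),\Phi(fm))$, so that $\delta_0=0$. Suppose that $\delta_j=0$ for $j<k$, where $k\geq1$. Then \eqref{eq:Delta} and $\delta_{k-1}([m,m'])=0$ give
\[ \delta_k(m)(P'm',\ldots)=(-1)^{\|m\|\|m'\|}\,\delta_k(m')(P'm,\ldots). \]
As before, $\delta_k(m)=W(P'm,\ldots)$ for a map $W:A'[n]^{\odot k+1}\to A[n]$ of degree zero. Choose $Z\in C_{k+1}(A')$ with $gZ=W$. Replacing $\Phi'$ by $\exp(-\ad Z)\Phi'$ does not change the weights below $k$, and subtracts $Z(P'm,\ldots)$ from $\Phi'(m)_k$. Hence it kills $\delta_k$. The composition of these transformations converges to the required $\gamma$. If $\exp(\ad Z)$ fixes a system, the lowest component of $Z$ commutes with $A$, so $Z=0$. This proves (1).

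In case (2), $W$ is a derivation along $g$ in its last argument. If $f=\id$, take $Z=W$. If $A'$ is free, lift $W$ on generators and extend the lift to a multiderivation $Z$. Then $gZ=W$, since both are multiderivations along $g$ and they agree on generators.

For (3) we may assume $\gamma=\id$. We have $\Delta_0(\Phi'(D'),\Phi(D))=0$. If $\Delta_j(\Phi'(D'),\Phi(D))=0$ for $j<k$, then by \eqref{eq:Delta}
\[ \Delta_k(\Phi'(D'),\Phi(D))(P'm,\ldots)=\delta_{k-1}(D'm)=0. \]
Since $P'$ is surjective, the claim follows by induction.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $\Phi$ be a system and let $D\in\Der(M,L)$ be a differential. Then $\Phi(D)$ is an $L_\infty$ structure on $A[n-1]$, weakly equivalent to the homotopy fiber $K_i$ of $i:L[n]\to M[n]$. In particular there is a homotopy fiber sequence $A[n-1]\to L[n]\to M[n]$.
\end{proposition}

\begin{proof}
By \eqref{eq:three}, $Q=\Phi(D)$ satisfies $[Q,Q]=0$. Moreover, $\Phi$ is a morphism from $i$ to the inclusion of dglas $i':C_{\geq1}(A)[n]\to C(A)[n]$, with differential $[Q,\cdot]$. It induces the identity on cokernels, hence a quasi-isomorphism $K_i\to K_{i'}$. By a theorem of Chuang and Lazarev \cite{ChL} (see also \cite[Section 6]{Ban}), for any $L_\infty$ structure $Q$ the homotopy fiber $K_{i'}$ is weakly equivalent to $(A[n-1],Q)$. For the last claim, compose an $L_\infty$ quasi-isomorphism $A[n-1]\to K_i$ with the projection to $L[n]$.
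\end{proof}

\section{Multiplicative higher derived brackets}\label{sec:mult}

All four theorems of the introduction rest on the following proposition.

\begin{proposition}\label{prop:exist}
A coisotropic pair $(M,L)$ with smooth quotient $A$ has a multiplicative system.
\end{proposition}

\begin{proof}
Fix $u_\alpha$, $\partial_\alpha$, $p_\alpha$ as in Section \ref{sec:review}, and homogeneous $v_\alpha\in M$ with $Pv_\alpha=u_\alpha$. For a linear map $\Phi:M\to\Pol(A)$ of degree zero with $\Phi(m)_0=Pm$, consider the two defects
\[ N(m,m')=\Phi(m)\Phi(m')-\Phi(mm'),\qquad E(m,m')=[\Phi(m),\Phi(m')]-\Phi([m,m']). \]
For $k\geq1$, call $\Phi$ \emph{$k$-good} if $N$ has values in $\Pol_{\geq k}(A)$ and $E$ in $\Pol_{\geq k-1}(A)$. The map $\Phi=P$ is $1$-good. We shall make a $k$-good map $(k+1)$-good by changing only its weight $k$ component. In the limit both defects vanish. Then $\Phi(1)$ is an invertible idempotent, so $\Phi(1)=1$ and the proposition follows.

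Let $\Phi$ be $k$-good, and let $\nu=N_k$ and $e=E_{k-1}$ be the leading terms of the defects. With $\epsilon=(-1)^{|m'|\,\|z\|}$, the Leibniz rules in $M$ and in $\Pol(A)$ give
\begin{multline*}
E(mm',z)=\Phi(m)E(m',z)+\epsilon\,E(m,z)\Phi(m')-[N(m,m'),\Phi(z)]\\+N(m,[m',z])+\epsilon\,N([m,z],m').
\end{multline*}
The weight $k-1$ part of this identity is
\begin{equation}\label{eq:L}
e(mm',z)=Pm\cdot e(m',z)+\epsilon\,e(m,z)\cdot Pm'-[\nu(m,m'),Pz].
\end{equation}
Next, we have
\[ [[\Phi(m),\Phi(m')],\Phi(z)]=\Phi([[m,m'],z])+[E(m,m'),\Phi(z)]+E([m,m'],z). \]
Comparing the Jacobi identities of $M$ and $\Pol(A)$ in weight $k-2$, we obtain
\begin{equation}\label{eq:J}
[e(m,m'),Pz]=[Pm,e(m',z)]+(-1)^{\|m'\|\|z\|}[e(m,z),Pm'].
\end{equation}
(For $k=1$ all three terms are zero.) Now define
\[ \psi(m)=\sum_\alpha e(m,v_\alpha)\,p_\alpha,\qquad \tau(m,m')=\sum_\alpha e(m,v_\alpha)\,\partial_\alpha(Pm'). \]
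The map $\psi:M\to\Pol_k(A)$ has degree zero. For $c\in\K$, the \emph{$c$-correction} of $\Phi$ is $\Phi+c\psi$. It is again $k$-good, and we compute its leading defects $\nu^c$ and $e^c$.

Put $z=v_\alpha$ in \eqref{eq:L}, multiply on the right by $p_\alpha$ and sum over $\alpha$. By Lemma \ref{lem:euler} and $|p_\alpha|=-\|v_\alpha\|$,
\[ \psi(mm')=Pm\cdot\psi(m')+\psi(m)\cdot Pm'-k\,\nu(m,m'). \]
Therefore
\begin{equation}\label{eq:nuc}
\nu^c=(1+ck)\,\nu.
\end{equation}
On the other hand, $e^c(m,m')=e(m,m')+c\,[\psi(m),Pm']+c\,[Pm,\psi(m')]$. By \eqref{eq:contract} and antisymmetry,
\begin{align*}
[\psi(m),Pm']&=\tau(m,m')+\sum_\alpha(-1)^{\|m'\|\|u_\alpha\|}[e(m,v_\alpha),Pm']\,p_\alpha,\\
[Pm,\psi(m')]&=-(-1)^{\|m\|\|m'\|}\tau(m',m)+\sum_\alpha[Pm,e(m',v_\alpha)]\,p_\alpha.
\end{align*}
By \eqref{eq:J} and Lemma \ref{lem:euler}, the two sums add up to $\sum_\alpha[e(m,m'),u_\alpha]p_\alpha=(k-1)e(m,m')$. Hence
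\begin{equation}\label{eq:ec}
e^c(m,m')=\big(1+c(k-1)\big)e(m,m')+c\,\tau(m,m')-c\,(-1)^{\|m\|\|m'\|}\tau(m',m).
\end{equation}
Clearly $\tau(M,L)=0$. Moreover, if $\nu=0$, then $e(m,\cdot)$ is a derivation along $P$, by \eqref{eq:L} and antisymmetry. If it vanishes on $L$ it descends to $A$, and Lemma \ref{lem:euler} applies. Thus
\begin{equation}\label{eq:tau}
\nu=0\ \text{ and }\ e(m,L)=0\quad\Longrightarrow\quad\tau(m,\cdot)=e(m,\cdot).
\end{equation}

We now make four successive corrections, recomputing $e$, $\psi$ and $\tau$ each time.
\begin{enumerate}
\item The correction with $c=-1/k$ gives $\nu=0$, by \eqref{eq:nuc}. The same equation shows that later corrections keep $\nu=0$.
\item We arrange $e(L,L)=0$. If $k=1$ this is automatic, since $e(l,l')=-P[l,l']=0$ for $l,l'\in L$. If $k\geq2$, equation \eqref{eq:ec} reads $e^c=(1+c(k-1))e$ on $L\times L$, and we take $c=-1/(k-1)$.
\item Now \eqref{eq:ec} and \eqref{eq:tau} give $e^c=(1+ck)e$ on $L\times M$. Taking $c=-1/k$, we obtain $e(L,M)=0=e(M,L)$.
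\item Now \eqref{eq:tau} gives $\tau=e$, so $e^c=(1+c(k+1))e$. Taking $c=-1/(k+1)$, we obtain $e=0$.
\end{enumerate}
The resulting map is $(k+1)$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Existence is Proposition \ref{prop:exist}, uniqueness is Lemma \ref{lem:compare} with $f=\id$, and the remaining claims are Lemma \ref{lem:der}.
\end{proof}

The closed formulas are obtained by fixing the gauge.

\begin{proof}[Proof of Theorem \ref{th:formula}]
Uniqueness is clear, since a multiderivation is determined by its values on generators. For existence, start from any multiplicative system $\Phi$. For $k=1,2,\ldots$ in turn, let $Z\in\Pol_{k+1}(A)$ be given on generators by the average over all permutations, with Koszul signs, of
\[ (u_0,\ldots,u_k)\mapsto\Phi(u_0)_k(Pu_1,\ldots,Pu_k), \]
and replace $\Phi$ by $\exp(-\ad Z)\Phi$. This kills the average and does not change the lower weights. In the limit we obtain a multiplicative system such that
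\begin{equation}\label{eq:normal}
\Phi(a)\ev{a}=Pa\qquad\text{for every generic element $a$ of $U$.}
\end{equation}
We show that it satisfies \eqref{eq:formula}.

Fix $a$ and let $t$ be a scalar parameter. All expressions below are polynomial in $t$, because $\mm_R$ is nilpotent. The operator $\iota=[\cdot,Pa]$ is a nilpotent Poisson derivation of $\Pol(A)$ of degree zero, and $X\ev{ta}=(e^{t\iota}X)_0$. Let
\[ \xi_t=\big(e^{t\iota}\Phi(a)\big)_1. \]
This is a derivation of $A$ of degree zero, with coefficients in $\mm_R$. Hence the solution $\theta_t$ of $\frac{d}{dt}\theta_t=-\theta_t\xi_t$, $\theta_0=\id$, consists of algebra automorphisms.

By \eqref{eq:normal} we have $\Phi(a)\ev{ta}=Pa$. Since $e^{t\iota}$ preserves brackets,
\[ [X,\Phi(a)]\ev{ta}=(e^{t\iota}X)_1(Pa)-\xi_t(X\ev{ta})=\frac{d}{dt}X\ev{ta}-\xi_t(X\ev{ta}). \]
In other words $\frac{d}{dt}\theta_t(X\ev{ta})=\theta_t([X,\Phi(a)]\ev{ta})$ for all $X$. Taylor's formula then gives
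\[ \theta_t(X\ev{ta})=\big(e^{t[\cdot,\Phi(a)]}X\big)_0. \]
Taking $X=\Phi(m)$ and $X=\Phi(D)$, and using \eqref{eq:three}, we find
\begin{equation}\label{eq:flow}
\theta_t\big(\Phi(m)\ev{ta}\big)=Pe^{tx}m,\qquad\theta_t\big(\Phi(D)\ev{ta}\big)=P\,\frac{e^{tx}-1}{x}\,Da.
\end{equation}

It remains to identify $\theta_1$. For $u\in U$, apply \eqref{eq:normal} to $ta+\epsilon u$, where $\epsilon$ is a new parameter of degree $-\|u\|$ with $\epsilon^2=0$. The coefficient of $\epsilon$ is
\[ \Phi(u)\ev{ta}+t\,\xi_t(Pu)=Pu. \]
Together with \eqref{eq:flow}, this gives
\[ \frac{d}{dt}\big(t\,\theta_t(Pu)\big)=\theta_t\big(Pu-t\,\xi_t(Pu)\big)=Pe^{tx}u. \]
Integrating from $0$ to $1$, we see that $\theta_1=\Theta_a$ on generators, hence everywhere. So \eqref{eq:formula} is \eqref{eq:flow} at $t=1$.
\end{proof}

Singular quotients are handled by resolving the pair. A \emph{dg coisotropic pair} is a dg $\PP_{n+1}$-algebra with a coisotropic dg ideal.

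\begin{lemma}\label{lem:res}
For every dg coisotropic pair $(M,L)$ there is a morphism of dg coisotropic pairs $f:(M',L')\to(M,L)$ such that $M'\to M$ and $L'\to L$ are surjective quasi-isomorphisms and $M'/L'$ is free as a graded commutative algebra.
\end{lemma}

\begin{proof}
Let $\mathfrak{f}$ denote the free Lie algebra functor. For graded spaces $V$ and $W$, consider the free Poisson algebra $S(\mathfrak{f}(V\oplus W))$ and the ideal generated, for the product, by $\mathfrak{f}(W)$. This ideal is coisotropic by \eqref{eq:leibniz}, and the quotient is the free commutative algebra on $\mathfrak{f}(V\oplus W)/\mathfrak{f}(W)$. A Poisson derivation which sends $W$ into the ideal preserves the ideal. A Poisson morphism to $M$ which sends $W$ into $L$ is a morphism of pairs.

We construct an increasing sequence of pairs $(M_j,L_j)$ of this form, with differentials $D'$ and morphisms $f$ to $(M,L)$, starting from $V=W=0$. For every homogeneous cocycle $z\in M_j$ and every homogeneous $m\in M$ with $fz=Dm$, add to $V$ a generator $y$ with $D'y=z$ and $fy=m$. For all such $z\in L_j$ and $m\in L$, add a generator to $W$ in the same way. This defines $(M_{j+1},L_{j+1})$.

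Let $(M',L')$ be the union. For both maps $M'\to M$ and $L'\to L$, whenever $z$ is a cocycle and $fz=Dm$, there is $y$ with $D'y=z$ and $fy=m$. Taking $z=0$ shows that they are surjective on cocycles. The general case then shows that they are surjective, and injective in cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $f:(M',L')\to(M,L)$ as in Lemma \ref{lem:res}. The induced map $g:A'\to A$ is a surjective quasi-isomorphism of commutative dgas. By Theorem \ref{th:smooth}, the pair $(M',L')$ has a multiplicative system $\Phi'$, and $(A',\Phi'(D'))$ is a $\hP_n$-algebra. By Lemma \ref{lem:compare} (1) and (3), there is $Z$ such that $G=g\circ e^Z$ is an $L_\infty$ morphism from $\Phi'(D')$ to $\Phi(D)$. Its linear part is $g$.

Since we work over a field, $g$ has a section $j$ which makes $A$ a deformation retract of $A'$. Homotopy transfer gives a homotopy $\PP_n$-structure $\mu$ on $A$ and an $\infty$-morphism $J:(A,\mu)\to A'$ with linear part $j$. Consider
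\[ g\circ J_{\rm Com}\qquad\text{and}\qquad G\circ J_{\rm Lie}. \]
The first is a $C_\infty$ morphism from the $C_\infty$ part of $\mu$ to the dga $A$. The second is an $L_\infty$ morphism from the $L_\infty$ part of $\mu$ to $\Phi(D)$. Both have linear part $gj=\id_A$. As $\sK_{\rm Com}(A)\cap\sK_{\rm Lie}(A)=A$, their corestrictions extend to a single linear map $\sK(A)\to A$. Let $T$ be the corresponding automorphism of $\sK(A)$. It restricts to the two morphisms above, so $T\mu T^{-1}$ is a homotopy $\PP_n$-structure with the required $C_\infty$ and $L_\infty$ parts. Note that $JT^{-1}$ is an $\infty$-quasi-isomorphism from this structure to $(A',\Phi'(D'))$.
\end{proof}

\section{Coisotropic ideals and coisotropic structures}\label{sec:equiv}

\begin{definition}
An \emph{action} $(M,B,Q,\Phi)$ consists of a dg $\PP_{n+1}$-algebra $(M,D)$, a $\hP_n$-algebra $(B,Q)$, and a morphism of dg $\PP_{n+1}$-algebras
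\[ \Phi:(M,D)\to(\Pol(B),[Q,\cdot]). \]
A morphism $(M',B',Q',\Phi')\to(M,B,Q,\Phi)$ consists of a dg Poisson morphism $f:M'\to M$ and an algebra morphism $g:B'\to B$, such that $Q'$ is $g$-related to $Q$ and each $\Phi'(m)$ is $g$-related to $\Phi(fm)$. It is a weak equivalence if $f$ and $g$ are quasi-isomorphisms.
\end{definition}

Actions are the algebras over a two-colored dg operad $\hP_{[n+1,n]}$, with underlying complexes $(M,D)$ and $(B,Q_1)$. We denote their category by $\Act$. By definition \cite{Saf,MS1}, the $\PP_{[n+1,n]}$-algebras are the actions with $Q_k=0$ for $k\geq3$.

The weight zero part $\Phi_0:M\to B$ of an action is a morphism of dgas. Its kernel $\Phi^{-1}(\Pol_{\geq1}(B))$ is a coisotropic dg ideal. Let $\Act^s\subset\Act$ be the full subcategory where $\Phi_0$ is surjective, and let $\Cois$ be the category of dg coisotropic pairs. By Lemma \ref{lem:der}, an object of $\Act^s$ is the same as a dg coisotropic pair with a multiplicative system, and necessarily $Q=\Phi(D)$. We shall prove that each of the functors
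\begin{equation}\label{eq:zigzag}
\Cois\xleftarrow{\ \Ker\ }\Act^s\hookrightarrow\Act\hookleftarrow\{\PP_{[n+1,n]}\text{-algebras}\}
\end{equation}
is a \emph{DK-equivalence}, that is, induces an equivalence of $\infty$-categorical localizations. Here $\Ker(M,B,Q,\Phi)=(M,\ker\Phi_0)$. As usual, localizations are formed in a larger universe.

\begin{lemma}\label{lem:strict}
The inclusion of $\PP_{[n+1,n]}$-algebras in $\Act$ is a DK-equivalence.
\end{lemma}

\begin{proof}
In characteristic zero, a quasi-isomorphism of colored dg operads induces a Quillen equivalence between the categories of algebras \cite[Section 2]{Hin}. The components of an operad are the multilinear parts of its free algebras. So it suffices to compare the free algebras over $\hP_{[n+1,n]}$ and $\PP_{[n+1,n]}$ on a pair of graded spaces $(V,U)$ with zero differentials.

Let $T$ be freely generated by $U$ under graded symmetric operations $Q_k$, $k\geq2$, and $\varphi(v)_k$, $k\geq0$, the latter depending linearly on $v\in V$. Write $Q_+=\sum_{k\geq2}Q_k$. Let $Q_1$ be the operator on $T$ which vanishes on $U$ and satisfies
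\[ [Q_1,Q_+]=-\tfrac12[Q_+,Q_+],\qquad[Q_1,\varphi(v)]=-[Q_+,\varphi(v)]. \]
It squares to zero by the Jacobi identity. All these operations extend uniquely to multiderivations of $S(T)$. The equations $[Q,Q]=0$ and $[Q,\varphi(v)]=0$ persist, since they can be checked on generators. Then $\varphi$ extends to an action on $S(T)$ of the free Poisson algebra $\PP_{n+1}(V)$.

This is the free action on $(V,U)$. Indeed, given an action on $(M,B)$ and chain maps $V\to M$ and $U\to B$, there is a unique compatible map $T\to B$. It extends uniquely to an algebra morphism $g:S(T)\to B$. The required $g$-relatedness holds for $Q$ and the $\varphi(v)$, as it holds on generators, and it is preserved by products and brackets. In the same way, the free $\PP_{[n+1,n]}$-algebra is $(\PP_{n+1}(V),S(\overline{T}))$, where $\overline{T}$ is obtained from $T$ by imposing $Q_k=0$ for $k\geq3$ and the Jacobi identity for $Q_2$. Since $S$ preserves quasi-isomorphisms, we only have to show that $T\to\overline{T}$ is one.

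The space $T$ is spanned by trees. The differential preserves the number $r$ of leaves in $U$ and the number $s$ of $\varphi$-vertices. Let $w$ be the sum of $k-1$ over all vertices of type $Q_k$. The sum of $(\text{arity}-1)$ over all vertices is $r-1$, so $0\leq w\leq r+s-1$. The differential of a $Q$-vertex preserves $w$, while that of a $\varphi$-vertex increases it. Thus $w$ defines filtrations of $T$ and $\overline{T}$ which are finite for fixed $r$ and $s$.

Cut the trees at their $\varphi$-vertices. This writes $\operatorname{gr}T$ as a direct sum of coinvariants, under finite groups, of tensor products of shifted copies of $V$, of $U$, and of components of the $L_\infty$ operad. The complex $\operatorname{gr}\overline{T}$ has the same description with the Lie operad instead. As the map from the $L_\infty$ operad to the Lie operad is a quasi-isomorphism, so is $T\to\overline{T}$.
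\end{proof}

\begin{lemma}\label{lem:surj}
The inclusion $\Act^s\subset\Act$ is a DK-equivalence.
\end{lemma}

\begin{proof}
Given an action, let $M^+$ be the Poisson algebra obtained by freely adjoining to $M$ generators $y_b$ and $z_b$, of degrees $|b|$ and $|b|+1$, depending linearly on $b\in B$. Extend $D$ and $\Phi$ by
\[ Dy_b=z_b,\qquad Dz_b=0,\qquad\Phi(y_b)=b\in\Pol_0(B),\qquad\Phi(z_b)=[Q,b]. \]
Then $(M^+,B,Q,\Phi)$ belongs to $\Act^s$. The construction is functorial, because $b$ is $g$-related to $gb$ and relatedness is preserved by products and brackets.

The algebra $M^+$ is graded by the number of new generators, and the part where this number is zero is $M$. Let $h$ be the Poisson derivation with $h(M)=0$, $hy_b=0$ and $hz_b=y_b$. Then $[D,h]$ is multiplication by the number of new generators, so $M\to M^+$ is a quasi-isomorphism. Thus our functor is inverse to the inclusion up to natural weak equivalences.
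\end{proof}

For the remaining functor we use Cisinski's approximation theorem. A \emph{fibration category} is a category with subcategories of weak equivalences and fibrations, subject to the following axioms. There is a terminal object, and all maps to it are fibrations. Pullbacks along fibrations exist, and fibrations and acyclic fibrations are stable under pullback. Every map is a weak equivalence followed by a fibration. Weak equivalences satisfy 2-out-of-6. A functor is \emph{exact} if it preserves the two classes, the terminal object and pullbacks along fibrations.

\begin{theorem}[{\cite[Th.~3.19]{Cis1}, \cite[Th.~3.25]{Cis2}; see \cite[Section 2]{KS}}]\label{th:cis}
An exact functor $F$ between fibration categories is a DK-equivalence provided that:
\begin{enumerate}
\item $F$ reflects weak equivalences;
\item for every map $v:X\to FY$ there are a map $q:Y'\to Y$ and weak equivalences $w:X''\to X$ and $w':X''\to FY'$ such that $vw=F(q)w'$.
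\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:ker}
The functor $\Ker:\Act^s\to\Cois$ is a DK-equivalence.
\end{proposition}

\begin{proof}
Call a morphism in $\Cois$ a fibration if it is surjective on both $M$ and $L$, and a weak equivalence if it is a quasi-isomorphism on both. The zero pair is terminal, and pullbacks are computed on the underlying complexes. Tensoring with $\K[t,dt]$ gives path objects, hence factorizations. So $\Cois$ is a fibration category.

By the five lemma, $\Ker$ preserves and reflects weak equivalences. Call a morphism in $\Act^s$ a fibration if its image is one. The subcategory $\Act^s$ contains the zero action and is closed under tensoring with $\K[t,dt]$. It is also closed under pullbacks along fibrations. Indeed, let $(M_1,B_1)\to(M,B)\leftarrow(M_2,B_2)$ be morphisms in $\Act^s$, the first one a fibration. Since $L_1\to L$ is surjective, so is $M_1\to B_1\times_BM$. Therefore $M_1\times_MM_2\to B_1\times_BB_2$ is surjective, with kernel $L_1\times_LL_2$. It follows that $\Act^s$ is a fibration category and that $\Ker$ is exact.

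We check condition (2) of Theorem \ref{th:cis}. Let $Y=(M,B,Q,\Phi)$ and $v:X\to\Ker Y$ be given. Factor $v$ as a weak equivalence $X\to X_1$ followed by a fibration. By Lemma \ref{lem:res}, choose an acyclic fibration $X'=(M',L')\to X_1$ with $A'=M'/L'$ free. The composite $f:X'\to\Ker Y$ is a fibration, so the induced map $g:A'\to B$ is surjective.

By Proposition \ref{prop:exist}, the pair $X'$ has a multiplicative system $\Phi'$. By Lemma \ref{lem:compare} (2), we may choose it so that each $\Phi'(m)$ is $g$-related to $\Phi(fm)$. By Lemma \ref{lem:compare} (3), $\Phi'(D')$ is then $g$-related to $\Phi(D)=Q$. Thus $Y'=(M',A',\Phi'(D'),\Phi')$ is an object of $\Act^s$ with $\Ker Y'=X'$, and $q=(f,g)$ is a morphism $Y'\to Y$.

Finally, let $X''=X\times_{X_1}X'$. Its projection $w$ to $X$ is an acyclic fibration, and its projection $w'$ to $X'$ is a weak equivalence by 2-out-of-3. By construction $vw=fw'$.
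\end{proof}

\begin{proof}[Proof of Theorem \ref{th:equiv}]
By Lemmas \ref{lem:strict} and \ref{lem:surj} and Proposition \ref{prop:ker}, the functors \eqref{eq:zigzag} are DK-equivalences. Each of them preserves the dg $\PP_{n+1}$-algebra $M$ and the morphism of dgas $M\to B$, which for a pair is $M\to M/L$. In the notation of the proof of Theorem \ref{th:main}, the action $(M',A',\Phi'(D'),\Phi')$ is sent by $\Ker$ to a pair weakly equivalent to $(M,L)$. It is therefore weakly equivalent to the $\PP_{[n+1,n]}$-algebra corresponding to $(M,L)$. The last claim now follows from the final sentence of that proof.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\begin{example}\label{ex:linear}
Let $(\mathfrak{g},\mathfrak{h})$ be a Lie pair and $U$ any graded complement of $\mathfrak{h}$. Take $M=S(\mathfrak{g})$ with its linear Poisson bracket, and $L=\mathfrak{h}M$, so that $A=S(U)$. Every $D\in\Der(\mathfrak{g},\mathfrak{h})$ extends to a Poisson derivation preserving $L$. The automorphism $\Theta_a$ preserves $U$. Hence, for $m\in\mathfrak{g}$ and $D\in\Der(\mathfrak{g},\mathfrak{h})$, the brackets \eqref{eq:formula} restrict to $U$, and they form a system for $(\mathfrak{g},\mathfrak{h})$. In particular every Lie pair has a system.

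If $U$ is a Lie subalgebra, then $x$ preserves $U$, and on $U$ we have $\Theta_a^{-1}=x/(e^x-1)=\sum_jB_jx^j/j!$, with $B_j$ the Bernoulli numbers. The term of order $i$ in the second formula of \eqref{eq:formula} becomes
\[ \frac1{i!}\,\Phi(D)_i(a,\ldots,a)=\sum_{k=1}^i\frac{B_{i-k}}{k!\,(i-k)!}\,x^{i-k}Px^{k-1}Da, \]
and similarly for $\Phi(m)$. These are Bandiera's brackets. Lemma \ref{lem:der} and Proposition \ref{prop:fiber} give back his identities and his model of the homotopy fiber.
\end{example}

\begin{example}\label{ex:constant}
Let $n=0$, $M=\K[y,z]$ with $[y,z]=1$, and $L=0$. The complement $A=M$ is a Poisson subalgebra. The system \eqref{eq:ban} has
\[ \Phi(m)_2(a,b)=\tfrac1{12}\big([[m,a],b]+[[m,b],a]\big). \]
Thus $\Phi(y)_2(\cdot,y)=-\frac1{12}\partial_z^2$, which is not a derivation. More generally, let $M=S(U)$ with $[U,U]\subset\K$, let $L=0$, and let $n$ be arbitrary. Then $x^2$ vanishes on $U$, so $\Theta_a=e^{x/2}$. The multiplicative system of Theorem \ref{th:formula} is therefore
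\[ \Phi(m)\ev{a}=e^{x/2}m,\qquad\Phi(D)\ev{a}=\frac{\sinh(x/2)}{x/2}\,Da. \]
\end{example}

\begin{example}\label{ex:normal}
Let $(\Oh,\{\cdot,\cdot\})$ be an ordinary Poisson algebra and $I\subset\Oh$ any coisotropic ideal. Theorem \ref{th:equiv} with $n=0$ gives a canonical derived coisotropic structure on $\Oh\to\Oh/I$, even when the two algebras are singular or non-reduced.

There is also an associated pair with $n=1$. Let $M=\Pol(\Oh)$ be the Gerstenhaber algebra of multiderivations, and let $L$ consist of those $X$ with $X(I,\ldots,I)\subset I$; in particular $L^0=I$. The shuffle formula for the product and \eqref{eq:NR} show that $L$ is a coisotropic ideal. It contains the Poisson bivector $\pi$, so it is preserved by $D=[\pi,\cdot]$. By Theorem \ref{th:main}, $A=M/L$ is a homotopy Poisson algebra. For a coisotropic submanifold $Z$ of a Poisson manifold, $A=\Gamma(\bigwedge NZ)$, and the $L_\infty$ part is the homotopy Lie algebroid of \cite{OP,CF}.

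In general $A$ is concentrated in non-negative degrees, $A^0=\Oh/I$, and $H^0(A)=\mathcal{N}/I$, where $\mathcal{N}=\{f\in\Oh:\{f,I\}\subset I\}$. We claim that, for every system $\Phi$ and $Q=\Phi(D)$,
\begin{equation}\label{eq:reduced}
Q_2(Pf,Pg)=P\{f,g\}\qquad\text{for }f,g\in\mathcal{N}.
\end{equation}
To see this, evaluate the weight one part of $[Q,\Phi(f)]=\Phi(Df)$ on $Pg$. We have $Q_1Pg=0$, and $\Phi(f)_1(Pg)\in A^{-1}=0$. What remains is $Q_2(Pf,Pg)=\Phi(Df)_1(Pg)$. Since $Df\in L$, the right hand side equals $[\Phi(Df),\Phi(g)]_0=P[Df,g]=P\{f,g\}$. So the structure on $A$ lifts the reduced Poisson algebra $\mathcal{N}/I$ to the chain level.
\end{example}

\begin{example}\label{ex:cone}
In the previous example, take $\Oh=\K[y_1,y_2,z_1,z_2]$ with the canonical bracket $\{y_i,z_j\}=\delta_{ij}$. Let $I$ be generated by $q=y_1z_1+y_2z_2$; being principal, it is coisotropic. Let $\mm\subset A^0=\Oh/I$ be the ideal of the origin.

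Every derivation of $A^0$ has values in $\mm$. Indeed, it lifts to a vector field $\xi$ with $\xi(q)\in I$. Then $\xi(q)$ has no linear term, and since $q$ is nondegenerate, $\xi$ vanishes at the origin. It follows that every biderivation of $A^0$ sends $\mm^2\times\mm^2$ into $\mm^3$.

Now $f=y_1z_2$ and $g=y_2z_1$ commute with $q$, and their classes lie in $\mm^2$. By \eqref{eq:reduced},
\[ \Phi(D)_2(Pf,Pg)=P(y_2z_2-y_1z_1)\notin\mm^3. \]
Hence $\Phi(D)_2$ is not a biderivation, whatever the system $\Phi$. So Theorem \ref{th:smooth} fails if the hypothesis on $A$ is dropped, and in Theorem \ref{th:main} the homotopy $\PP_n$-structure cannot be replaced by a $\hP_n$-structure.
\end{example}

\end{document}
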